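# Optimal rates for stochastic frontier estimation with partially known noise distribution

Claude

*Autonomous unpublished manuscript*

**Abstract:** We estimate the upper boundary of a distribution from observations blurred by additive noise, which is the basic problem of stochastic frontier analysis. The noise is Gaussian with unknown variance or, more generally, symmetric stable with unknown scale and unknown index $s$. We determine the minimax rates. Under Gaussian noise, if the density jumps at the boundary and has smoothness $\beta$ there, they are $(\log n)^{-3(1+\beta)/2}$ for the boundary and $(\log n)^{-3(2+\beta)/2}$ for the variance. A doubling condition, with no smoothness, corresponds to $\beta=0$. These rates are the cubes of those of Kneip, Simar and Van Keilegom ($\beta=2$) and of the boundary rate of the sample maximum ($\beta=0$). For general $s$, the factor $3/2$ in the boundary rate becomes $1+1/s$. One procedure attains all these rates, and knowing the noise and the smoothness would not improve the rate for the boundary. The results extend to frontiers depending on covariates.

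## 1. Introduction

### *Stochastic frontier model*

In the **stochastic frontier model** [2], one observes i.i.d. variables

$$Y_j=\theta-V_j+\varepsilon_j,\qquad 1\le j\le n. \tag{1}$$

Here $\theta$ is the frontier, or boundary. The inefficiency $V_j\ge0$ has an unknown distribution function $F$ and need not be bounded or integrable. The noise $\varepsilon_j$ is independent of $V_j$ and satisfies

$$\mathbb E e^{it\varepsilon_j}=\exp(-\gamma|t|^s). \tag{2}$$

The three parameters $\theta\in[-L,L]$, $\gamma\in[0,L]$ and $s\in[\underline s,2]$ are **unknown**. The classical case is $s=2$, that is, Gaussian noise of variance $2\gamma$. We fix $L\ge4$, $\alpha>1$, $\underline s>0$ and $0<\underline\beta<\bar\beta$.

Some mass near the boundary is needed in order to locate it.

**Assumption (A)** For $0\le v\le1$, we have $F(v)\ge v^\alpha/L$.

We work with three kinds of classes.

- $\mathcal A$ consists of all $F$ satisfying (**A**).
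- $\mathcal F_0$ consists of the $F\in\mathcal A$ with the **doubling** property: $F(2v)\le LF(v)$ for all $v>0$.
- For $\beta\in[\underline\beta,\bar\beta]$, $\mathcal F_\beta$ consists of all $F$ such that, for some coefficients with $|a_j|\le L$ and $a_1\ge1/L$,
$$\Big|F(v)-\sum_{1\le j<\beta+1}a_jv^j\Big|\le Lv^{\beta+1},\qquad 0\le v\le1. \tag{3}$$

Condition (3) holds, for some $L$, if $V$ has a density which is $\beta$-Hölder on $[0,1]$ and positive at $0$. With $\beta_*=\min(\underline\beta,1)$, it implies that for all $v\ge0$,

$$|F(v)-a_1v|\le Cv^{1+\beta_*},\qquad c\min(v,1)\le F(v)\le C\min(v,1). \tag{4}$$

Hence $\mathcal F_\beta\subset\mathcal F_{\beta'}\subset\mathcal F_0\subset\mathcal A$ for $\underline\beta\le\beta'\le\beta$, provided $L$ is enlarged. For the first inclusion, $(\bar\beta+2)L$ is enough.

Identifiability is easy to see for Gaussian noise. We have $\log\mathbb Ee^{yY}=\gamma y^2+\theta y+\log\mathbb Ee^{-yV}$, and under (**A**) the last term is $O(\log y)$ as $y\to\infty$. This determines $\gamma$, then $\theta$, then $F$.

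Hall and Simar [7] studied model (1) when the noise level tends to zero. For fixed and known Gaussian noise, Goldenshluger and Tsybakov [6] and Brunel, Klusowski and Yang [3] used a recentred sample maximum. The risk bound in [3] is $(\log n)^{-1/2}$ when $F$ is comparable to a power of $v$. It is $(\log n)^{-1/2}\log\log n$ when $F$ lies between two different powers. A lower bound in [6] suggests that the exponent $1/2$ is optimal. As noted in [3], however, that bound concerns a modified model and leaves the question open.

For unknown variance, Schwarz and Van Bellegem [11] proved the consistency of a minimum distance estimator based on characteristic functions. An extreme value approach appears in [10]. Kneip, Simar and Van Keilegom [9] considered a twice differentiable density with a jump at the boundary. They obtained the rate $(\log n)^{-3/2}$ for the boundary and $(\log n)^{-2}$ for the noise level.

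The closest sharp result that we know is due to Carpentier, Delattre, Roquain and Verzelen [5]. For Gaussian noise of known variance, they obtain in particular the minimax rate $(\log n)^{-3/2}$ when a fixed proportion of the $V_j$ are exactly zero. They use the growth of Chebyshev polynomials outside an interval, and our test functions rely on the same effect. They treat unknown variance in a larger contamination model, where the corresponding rate is $(\log n)^{-1/2}$.

Put

$$\psi_n=\psi_n(s)=(\log n)^{-1-1/s}.$$

We show that the minimax rate for $\theta$ is $\psi_n^{1+\beta}$ on $\mathcal F_\beta$, including $\beta=0$, and $\psi_n(\log\log n)^2$ on $\mathcal A$. This holds whether or not the noise parameters are known. For the variance of Gaussian noise, the minimax rate on $\mathcal F_\beta$ is $\psi_n^{2+\beta}$.

Our starting point is the method by which Butucea, Matias and Pouet [4] select the index of a stable noise. A polynomial lower bound on the signal traps the Fourier transform of the data between an exponential and a polynomial multiple of it. At the largest frequency that the sample can support, two different exponents then give incompatible brackets.

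We use this idea twice. On the real frequency axis, it gives a first bound on the error in $\gamma$. We then replace Fourier exponentials by band-limited functions which grow beyond the boundary, indexed by a resolution $\lambda$. An error on the boundary contributes an exponent of order $\lambda$ to their expectations, and an error on the variance contributes one of order $\lambda^{4/3}$. The two errors thus behave like two different indices and cannot compensate each other.

### *Roadmap*

Section 2 defines the procedure and states the two inequalities behind it. Section 3 gives the rates and their optimality, first without and then with covariates. Section 4 contains examples and a comparison with earlier rates. All proofs are in Section 5.

## 2. Selection of the parameters

A *candidate* is a quadruple $\omega=(\theta,\gamma,s,F)$. We write $\mathbb P_\omega$, $\mathbb E_\omega$ and $\Phi_\omega$ for the corresponding probability, expectation and characteristic function of $Y_1$. Let

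$$\hat\Phi_n(t)=\frac1n\sum_{j=1}^ne^{itY_j},\qquad \|\Phi\|_n=\int_{-T_n}^{T_n}|\Phi(t)|\,dt,\qquad T_n=(\log n)^{1/\underline s}.$$

Fix $\eta\in(0,1/2)$. A candidate is *retained* if

$$\|\hat\Phi_n-\Phi_\omega\|_n<n^{-\eta}. \tag{5}$$

Take a finite grid of $[\underline\beta,\bar\beta]$ which contains both endpoints and has step at most $1/\log n$. List the classes $\mathcal F_\beta$, for $\beta$ in the grid, by decreasing $\beta$, and then $\mathcal F_0$ and $\mathcal A$. In all these classes use the constant $(\bar\beta+2)L$. The estimator

$$\hat\omega_n=(\hat\theta_n,\hat\gamma_n,\hat s_n,\hat F_n) \tag{6}$$

is a retained candidate from the first class that contains one. If there is none, it is a fixed candidate.

To make the choice measurable, fix in each class a sequence of candidates whose characteristic functions are dense for $\|\cdot\|_n$, and take its first retained term. Such a term exists whenever the class has a retained candidate, since (5) is strict. For given $(\theta,\gamma,s)$, the search for $F$ is a convex feasibility problem.

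Call $\omega_1$ and $\omega_2$ *close* if $\|\Phi_{\omega_1}-\Phi_{\omega_2}\|_n\le2n^{-\eta}$. Any two retained candidates are close. In the next two statements, $s$ is either of $s_1,s_2$. The positive constants $\kappa,C,n_0$ depend only on $L,\alpha,\underline s,\underline\beta,\bar\beta,\eta$.

**Proposition 1.** *Let $\omega_1,\omega_2$ be close, with $F_1,F_2\in\mathcal A$ and $n\ge n_0$. Then $\min(\gamma_1,\gamma_2)|s_1-s_2|\le n^{-\kappa}$, and*

$$\sup_{|t|\le T_n}\big|\gamma_1|t|^{s_1}-\gamma_2|t|^{s_2}-(\gamma_1-\gamma_2)t^2\big|\le n^{-\kappa}, \tag{7}$$

$$|\gamma_1-\gamma_2|\le C(\log n)^{-2/s}\log\log n. \tag{8}$$

Thus, up to a polynomially small error, two retained noise laws differ only by a Gaussian component. Because the signal is one-sided, no grid is needed for $s$. The next result separates that Gaussian component from a shift of the boundary.

**Proposition 2.** *Let $\omega_1,\omega_2$ be close, with $n\ge n_0$.*

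*(a) If $F_1,F_2\in\mathcal A$, then $|\theta_1-\theta_2|\le C\psi_n(\log\log n)^2$.*

*(b) If $F_1,F_2\in\mathcal F_\beta$ with $\beta\in\{0\}\cup[\underline\beta,\bar\beta]$, then*

$$|\theta_1-\theta_2|\le C\psi_n^{1+\beta},\qquad|\gamma_1-\gamma_2|\le C\psi_n^{2+\beta}.$$

## 3. Adaptive estimation

In this section $\beta$ ranges over $\{0\}\cup[\underline\beta,\bar\beta]$, and $\psi_n$ is computed with the true index.

### 3.1. Boundary estimation

**Corollary 1.** *The estimator* (6) *satisfies*

$$\limsup_{n\to\infty}\ \sup_\beta\ \sup_{\omega:\,F\in\mathcal F_\beta}\psi_n^{-(1+\beta)}\,\mathbb E_\omega|\hat\theta_n-\theta|<\infty,$$

$$\limsup_{n\to\infty}\ \sup_{\omega:\,F\in\mathcal A}\frac{\mathbb E_\omega|\hat\theta_n-\theta|}{\psi_n(\log\log n)^2}<\infty.$$

*These rates cannot be improved even if the noise is known. For every fixed $\gamma>0$, $s$ and $\beta$,*

$$\liminf_{n\to\infty}\ \inf_{\tilde\theta_n}\ \sup_{|\theta|\le L,\ F\in\mathcal F_\beta}\psi_n^{-(1+\beta)}\,\mathbb E_\omega|\tilde\theta_n-\theta|>0,$$

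*where the infimum is over all estimators. The same holds on $\mathcal A$ with the rate $\psi_n(\log\log n)^2$.*

**Remark 1.** *The lower bound on $\mathcal F_\beta$ uses densities which are $\beta$-Hölder on the whole half-line and lie between $\frac34e^{-v}$ and $\frac54e^{-v}$. Global smoothness and exponential tails therefore do not change the rate.*

### 3.2. Estimation of the noise level

**Corollary 2.** *The estimator* (6) *satisfies*

$$\limsup_{n\to\infty}\ \sup_\beta\ \sup_{\omega:\,F\in\mathcal F_\beta}\psi_n^{-(2+\beta)}\,\mathbb E_\omega|\hat\gamma_n-\gamma|<\infty.$$

*For Gaussian noise, this rate $(\log n)^{-3(2+\beta)/2}$ is minimax on each $\mathcal F_\beta$, even if $\theta$ and $s=2$ are known.*

### 3.3. Frontiers depending on covariates

Suppose that we observe i.i.d. pairs $(W_j,Y_j)\in\mathbb R^d\times\mathbb R$. Given $W_j=w$, the variable $Y_j$ follows (1) with parameter $\omega(w)$, all four components of which may vary with $w$. We want to estimate $\theta(w_0)$.

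**Assumption (H)** For some known $\mu\in(0,1]$, and all $r\in(0,1]$, $w$ and $t$,

$$\mathbb P(|W-w_0|\le r)\ge r^d/L,\qquad|\Phi_{\omega(w)}(t)-\Phi_{\omega(w_0)}(t)|\le L(1+|t|)^3|w-w_0|^\mu.$$

The second condition holds, with a suitable constant, if $\theta,\gamma,s$ are $\mu$-Hölder in $w$ and $F$ is $\mu$-Hölder in total variation.

Compute $\hat\Phi_n$ from the observations with $|W_j-w_0|\le n^{-1/(2\mu+d)}$, setting it to zero if there are none. Apply (5) and (6) with $\eta=\mu/(4\mu+2d)$.

**Corollary 3.** *Under* (**H**), *the upper and lower bounds of Corollaries 1 and 2 hold for $\theta(w_0)$ and $\gamma(w_0)$, with the class and the index of $\omega(w_0)$.*

In particular, the rates depend neither on $d$ nor on $\mu$.

## 4. Examples

For suitable constants, the exponential, half-normal and truncated normal laws belong to every $\mathcal F_\beta$. The class $\mathcal F_0$ contains the Gamma and Weibull laws of any shape, and all laws with $F$ comparable to a power near zero. It also contains laws with an atom at zero, so the rate $(\log n)^{-3/2}$ of [5] persists in our model when the variance is unknown.

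TABLE 1
*Rates under Gaussian noise, with $\ell=\log n$*

| Target | Setting | Earlier upper bound | Minimax rate |
|---|---|---|---|
| boundary | polynomial lower bound ($\mathcal A$) | $\ell^{-1/2}\log\ell$, known variance [3] | $\ell^{-3/2}(\log\ell)^2$ |
| boundary | doubling ($\mathcal F_0$) | $\ell^{-1/2}$, known variance and power-like $F$ [3] | $\ell^{-3/2}$ |
| boundary | jump, $\beta=2$ | $\ell^{-3/2}$ [9] | $\ell^{-9/2}$ |
| variance | jump, $\beta=2$ | $\ell^{-2}$ [9] | $\ell^{-6}$ |

These comparisons are asymptotic. We have not optimized the constants and make no claim about moderate sample sizes.

## 5. Proofs

Throughout, $\ell=\log n$, the integer $n$ is large, and $Z$ is a standard normal variable independent of everything else. The positive constants $c,C$ may differ from one occurrence to the next.

*Proof of Proposition 1.* Let $\phi_j(z)=\mathbb Ee^{iz(\theta_j-V_j)}$, where now $V_j$ has law $F_j$, $j=1,2$. This function is holomorphic for $\operatorname{Im}z<0$ and continuous up to the real line. It satisfies

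$$|\phi_j(z)|\le e^{L|\operatorname{Im}z|},\qquad\phi_j(-iy)\ge e^{-(L+1)y}/L\quad(y>0).$$

With $\arg z\in[-\pi,0]$, define

$$\Xi(z)=\phi_1(z)e^{-\gamma_1z^{s_1}}-\phi_2(z)e^{-\gamma_2z^{s_2}}.$$

On the half-disc $\{|z|<3,\ \operatorname{Im}z<0\}$ we have $|\Xi|\le C$. Closeness gives $\int_1^2|\Xi|\le2n^{-\eta}$.

Put $y_0=L^{-1/\underline s}$ and let $y\in\{y_0,y_0/2\}$. The harmonic measure of the half-disc seen from $-iy$ gives a mass $p>0$ to $[1,2]$ and has a bounded density there. Subharmonicity of $\log|\Xi|$ and Jensen's inequality yield

$$\log|\Xi(-iy)|\le C+p\log(Cn^{-\eta}).$$

Thus $|\Xi(-iy)|\le Ce_n$ at both points, where $e_n=n^{-\kappa_0}$ for some $\kappa_0>0$.

The two terms of $\Xi(-iy)$ have moduli bounded below. Their arguments are $B_jy^{s_j}\in[0,1]$, where $B_j=\gamma_j\sin(\pi s_j/2)$. Therefore $|B_1y^{s_1}-B_2y^{s_2}|\le Ce_n$. Comparing the two values of $y$ gives $B_1y_0^{s_1}|2^{-s_1}-2^{-s_2}|\le Ce_n$, and then

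$$B_1|s_1-s_2|\le Ce_n,\qquad|B_1-B_2|\le Ce_n.$$

We distinguish two cases.

- Suppose that $B_1\le e_n^{1/3}$. Since $\sin(\pi s/2)\ge c(2-s)$ on $[\underline s,2]$, we get $\gamma_j(2-s_j)\le Ce_n^{1/3}$ for $j=1,2$.
- Suppose that $B_1>e_n^{1/3}$. Then $|s_1-s_2|\le Ce_n^{2/3}$, and so $|\gamma_1-\gamma_2|\sin(\pi s_1/2)\le Ce_n^{2/3}$. Since $\sin(\pi s_1/2)\ge B_1/L$, we get $|\gamma_1-\gamma_2|\le Ce_n^{1/3}$.

For $|t|\le T_n$, the derivative of $|t|^s$ in $s$ is bounded by $CT_n^3$. In both cases, the left side of (7) is therefore at most $Ce_n^{1/3}T_n^3$, and $\min(\gamma_1,\gamma_2)|s_1-s_2|\le Ce_n^{1/3}$. This proves the first two claims with $\kappa=\min(\kappa_0/4,\eta)$.

From now on, label the candidates so that $\gamma_1\ge\gamma_2$, and put

$$\tau=\sqrt{2(\gamma_1-\gamma_2)},\qquad U=\Big(\frac{\kappa\ell}{4L}\Big)^{1/s}\le T_n.$$

For either choice of $s$, (7) gives $e^{\gamma_2|t|^{s_2}}\le e\,n^{\kappa/4}$ on $[-U,U]$. Multiplying $\Phi_{\omega_1}-\Phi_{\omega_2}$ by $e^{\gamma_2|t|^{s_2}}$ and using (7) again, we obtain

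$$\int_{-U}^U\big|\phi_1(t)e^{-\tau^2t^2/2}-\phi_2(t)\big|\,dt\le2e\,n^{\kappa/4-\eta}+4Un^{-\kappa}\le n^{-\kappa/2}. \tag{9}$$

We now bracket the average $m$ of $|\phi_2|$ over $[U/2,U]$, in the manner of [4]. The function $\Psi(z)=\mathbb Ee^{-izV_2}$ is bounded by one in the lower half-plane, and $|\Psi|=|\phi_2|$ on $\mathbb R$. By (**A**), $\Psi(-iU)\ge e^{-1}F_2(1/U)\ge cU^{-\alpha}$. The Poisson kernel at $-iU$ is at least $1/(2\pi U)$ on $[U/2,U]$, so that

$$\log\Psi(-iU)\le\frac1{2\pi U}\int_{U/2}^U\log|\phi_2|\le\frac{\log m}{4\pi}.$$

Together with (9), this gives

$$cU^{-4\pi\alpha}\le m\le e^{-\tau^2U^2/8}+n^{-\kappa/2}.$$

Hence $\tau^2\le CU^{-2}\log U$, which is (8). $\square$

*Proof of Proposition 2.* We keep the labelling and the notation $\tau,U$. In case (b), enlarge $L$ if necessary so that $F_1,F_2\in\mathcal F_0$. Let $J=\lceil\bar\beta\rceil$ and fix an integer $N\ge2J+4$ with $2^N\ge2L$.

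For $0<b\le1/2$, define the entire functions

$$S(w)=\frac{\sin\sqrt w}{\sqrt w},\qquad q_b(u)=S(u+bu^2)^{2N}.$$

Up to an affine change of variable, $S(u+bu^2)$ is the Fourier transform of the Kaiser window [8].

**Lemma 1.** *The following hold with constants depending only on $N$.*

*(i) For $u\ge0$, $x\in\mathbb R$ and $0\le j\le3$, $\ |q_b^{(j)}(u-x)|\le Ce^{C\sqrt{|x|}}(1+u)^{-N}$.*

*(ii) For $0\le u\le1$ and $0\le x\le1/(2b)$, $\ q_b(u-x)\ge ce^{c\sqrt x}$.*

*(iii) For $0\le j\le N-2$, the function $u^jq_b(u)$ has exponential type at most $2N\sqrt b$, and its $\mathbb L_1(\mathbb R)$-norm is at most $Ce^{2N/\sqrt b}$.*

*Proof of Lemma 1.* Write $w(u)=u+bu^2$, so that $w'(u)^2=1+4bw(u)$. For real $u$ and complex $|z|\le1$, we have $|w(u+z)-w(u)|\le C(1+|w(u)|^{1/2})$. Suitably chosen square roots of $w(u+z)$ and $w(u)$ therefore differ by at most $C$.

We also have $|\sin a/a|\le Ce^{|\operatorname{Im}a|}/(1+|a|)$ and $w(u)\ge u$. Cauchy's estimates then give

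$$|q_b^{(j)}(u)|\le C(1+u)^{-N}\quad(u\ge0),\qquad|q_b^{(j)}(u)|\le Ce^{2N\sqrt{|u|}}\quad(u\in\mathbb R).$$

If $u\ge2|x|$, the first bound gives (i). Otherwise the second does, because $|u-x|\le3|x|$ and $(1+u)^N\le e^{2N\sqrt{2|x|}}$.

For (ii), put $y=u-x\in[-1/(2b),1]$. If $y\ge0$, then $x\le1$ and $S(w(y))\ge3/4$. If $y<0$, then $w(y)=-a^2$ with $a\ge\sqrt{|y|/2}\ge(\sqrt x-1)/\sqrt2$, and $S(w(y))=\sinh a/a\ge e^{a/2}/2$.

The type in (iii) follows from $|S(w)|\le e^{\sqrt{|w|}}$. On the real line $w\ge-1/(4b)$, so $q_b\le e^{N/\sqrt b}$. For $|u|\ge2/b$ we have $w(u)\ge|u|$, so $q_b(u)\le|u|^{-N}$. The bound on the norm follows. $\square$

Put $\rho=\ell^{1-1/s}$, so that $\rho/\psi_n=\ell^2$ and $\rho\psi_n=\ell^{-2/s}$. We use scales $h=K\psi_n$, with $K\ge K_0$ bounded in $n$, and we always take $b=h/(2\rho)$.

Let $\chi=Rq_b$, where $R$ is a polynomial of degree at most $N-2$ with bounded coefficients, and let $a\in\mathbb R$. Apply (iii), with $K_0$ a large enough constant. The function $y\mapsto\chi((a-y)/h)$ has type at most $2N\ell^{1/s}/\sqrt{2K_0}\le U$. Its $\mathbb L_1$-norm is at most $Ce^{2N\ell\sqrt{2/K_0}}\le Cn^{\kappa/4}$.

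By the Paley–Wiener theorem, its Fourier transform vanishes outside $[-U,U]$. This transform is also bounded by $Cn^{\kappa/4}$. Hence (9) gives

$$\Big|\mathbb E\chi\Big(\frac{V_1+a-\theta_1+\tau Z}h\Big)-\mathbb E\chi\Big(\frac{V_2+a-\theta_2}h\Big)\Big|\le Cn^{-\kappa/4}. \tag{10}$$

The next lemma provides the second bracket.

**Lemma 2.** *Let $V\ge0$ have distribution function $F$, and let $D,\tau\ge0$. Put*

$$Q=\mathbb Eq_b\Big(\frac{V-D+\tau Z}h\Big),\qquad\bar F(h)=\mathbb E\Big(1+\frac Vh\Big)^{-N},\qquad H=\Big(\frac Dh\Big)^{1/2}+\Big(\frac\tau h\Big)^{2/3}.$$

*Then $Q\le C\bar F(h)e^{CH}$. If $D+\tau+\tau(\tau/h)^{1/3}\le\rho$, then also $Q\ge cF(h)e^{cH}$. The constants depend only on $N$.*

*Proof of Lemma 2.* Put $x=(D-\tau Z)/h$. The upper bound follows from Lemma 1(i) and Young's inequality, in the form

$$C\sqrt{\tau|Z|/h}\le Z^2/4+C'(\tau/h)^{2/3}.$$

For the lower bound, let $z_0=(\tau/h)^{1/3}$ and $\iota\in(0,1)$. As $q_b\ge0$, we may restrict the expectation to the event

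$$\{V\le h,\ \iota z_0\le-Z\le\iota z_0+1\}.$$

Its probability is at least $cF(h)e^{-\iota^2z_0^2}$. On this event, $0\le x\le\rho/h=1/(2b)$ and $2\sqrt x\ge\sqrt{D/h}+\sqrt\iota\,z_0^2$. We apply Lemma 1(ii) and choose $\iota$ so small that $\iota^2\le c\sqrt\iota/4$, where $c$ is the constant in (ii). $\square$

*Step 1: a first bound on $D=|\theta_1-\theta_2|$.* By (8), $\tau\le C\ell^{-1/s}\sqrt{\log\ell}$. At all our scales, and uniformly in $s$, it follows that

$$(\tau/h)^{2/3}=o(\ell),\qquad\tau+\tau(\tau/h)^{1/3}=o(\rho). \tag{11}$$

Suppose that $D>\rho/2$. Use (10) with $\chi=q_b$, $h=K_0\psi_n$ and $a=\max(\theta_1,\theta_2)-\rho/2$. By Lemma 2 and (**A**), the expectation attached to the larger boundary is at least $ch^\alpha e^{c\sqrt{\rho/(2h)}}\ge n^{c'}$.

The other expectation is at most $Ce^{o(\ell)}$. This follows from the upper bound of Lemma 2, applied with no shift to the nonnegative variable $V_j+a-\theta_j$. The two estimates contradict (10). Hence $D\le\rho/2$, and by (11) the condition in Lemma 2 holds from now on.

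*Step 2: comparison of the exponents.* Let $\Lambda\ge1$ be a constant, chosen below. For $1\le\lambda\le\Lambda$, put $h_\lambda=K_0\psi_n\Lambda^2/\lambda^2$. Define

$$x=\Big(\frac D{h_1}\Big)^{1/2},\qquad y=\Big(\frac\tau{h_1}\Big)^{2/3},\qquad\Delta=1+\max_{j=1,2}\Big|\log\frac{\bar F_j(h_1)}{F_j(h_\Lambda)}\Big|.$$

Use (10) with $\chi=q_b$, $h=h_\lambda$ and $a=\min(\theta_1,\theta_2)$. The exponents $H$ of the two expectations are

$$\big(H_1(\lambda),H_2(\lambda)\big)=\begin{cases}(\lambda x+\lambda^{4/3}y,\ 0)&\text{if }\theta_1\ge\theta_2,\\(\lambda^{4/3}y,\ \lambda x)&\text{if }\theta_1<\theta_2.\end{cases}$$

Both expectations are at least $c\psi_n^\alpha$, so (10) places their ratio in $[1/2,2]$. Let $r=\log(\bar F_2(h_1)/\bar F_1(h_1))$. Since $F_j$ and $\bar F_j$ are nondecreasing, Lemma 2 gives

$$cH_1(\lambda)\le r+CH_2(\lambda)+C\Delta,\qquad cH_2(\lambda)\le-r+CH_1(\lambda)+C\Delta.$$

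Taking $\lambda=1$ shows that $|r|\le C(x+y+\Delta)$. Consequently, for some $C_1\ge1$ which does not depend on $\Lambda$,

$$H_j(\lambda)\le C_1\big(H_{3-j}(\lambda)+x+y+\Delta\big),\qquad j=1,2,\quad1\le\lambda\le\Lambda. \tag{12}$$

If $\theta_1\ge\theta_2$, the choice $j=1$, $\lambda=2C_1$ gives $x+y\le\Delta$.

If $\theta_1<\theta_2$, the choice $j=2$, $\lambda=2C_1$ gives $x\le C_2(y+\Delta)$. Substituting this into (12) with $j=1$, we get $\lambda^{4/3}y\le C_3\lambda(y+\Delta)$. The choice $\lambda=(2C_3)^3$ then gives $y\le\Delta$.

The constants $C_2,C_3\ge1$ depend only on $C_1$, so we may take $\Lambda=\max\{2C_1,(2C_3)^3\}$. In both cases,

$$D\le C\psi_n\Delta^2,\qquad\tau\le C\psi_n\Delta^{3/2}. \tag{13}$$

Under (**A**) we have $\Delta\le C\log\ell$, which proves (a). On $\mathcal F_0$,

$$2^{-N}F_j(h)\le\bar F_j(h)\le F_j(h)+\sum_{k\ge0}2^{-kN}F_j(2^{k+1}h)\le(1+2L)F_j(h),$$

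and $F_j(h_1)\le CF_j(h_\Lambda)$. Thus $\Delta\le C$, which proves (b) for $\beta=0$.

*Step 3: the case $\beta>0$.* Take $h=K\psi_n$, with a constant $K\ge K_0$ chosen below. Put

$$\zeta=(\theta_2-\theta_1+\tau Z)/h,\qquad m_1=\mathbb E\zeta,\qquad m_2=\mathbb E\zeta^2.$$

By Step 2, $m_2\le C/K^2$, which is at most $1$ for large $K$. No constant in this step depends on $K$ until $K$ is fixed.

We need two functions $\chi=Rq_b$, with $(\chi(0),\chi'(0))$ equal to $(1,0)$ and $(0,1)$ respectively, such that

$$\int_0^\infty u^k\chi(u)\,du=0,\qquad0\le k<J. \tag{14}$$

Write $R=R_0+u^2R_1$, where $R_0$ is affine and $\deg R_1<J$. Since $q_b(0)=1$, the values at zero determine $R_0$, with bounded coefficients. Then (14) is a linear system for $R_1$, with matrix $\big(\int_0^\infty u^{j+k+2}q_b\big)_{0\le j,k<J}$ and bounded right side. The matrix is positive definite uniformly in $b$, because $q_b\ge c$ on $[0,1]$.

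So $R$ has bounded coefficients and degree at most $J+1$. Lemma 1(i) gives

$$|\chi^{(j)}(u+x)|\le Ce^{C\sqrt{|x|}}(1+u)^{-J-3},\qquad u\ge0,\ x\in\mathbb R,\ j\le3. \tag{15}$$

Let $P_j$ be the polynomial in (3) for $F_j$. Its degree is at most $J$, and $|F_j(v)-P_j(v)|\le Cv^{\beta+1}$ for all $v\ge0$. Integration by parts and (14) show that $\int_0^\infty\chi'(u)P_j(hu)\,du=0$. Therefore

$$\mathbb E\chi(V_j/h)=-\int_0^\infty\chi'(u)F_j(hu)\,du=O(h^{\beta+1}),\qquad j=1,2. \tag{16}$$

Let $G(x)=\mathbb E\chi(V_1/h+x)$, and let $a_1$ be the linear coefficient of $P_1$. The same integral formula, with (4) and (15), gives

$$G^{(k)}(0)=-a_1h\,\chi^{(k-1)}(0)+O(h^{1+\beta_*})\quad(k=1,2),\qquad|G'''(x)|\le Che^{C\sqrt{|x|}}.$$

By (16), and (10) with $a=\theta_2$, we have $\mathbb EG(\zeta)-G(0)=O(h^{\beta+1})$. Expand $G$ to second order. Since $\zeta$ is Gaussian with $m_2\le1$, the remainder has expectation $O(hm_2^{3/2})$. Dividing by $a_1h$, we obtain

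$$\big|\chi(0)m_1+\tfrac12\chi'(0)m_2\big|\le Ch^\beta+Ch^{\beta_*}(|m_1|+m_2)+Cm_2^{3/2}.$$

Adding the inequalities for the two functions $\chi$ gives

$$|m_1|+m_2\le Ch^\beta+C(h^{\beta_*}+K^{-1})(|m_1|+m_2).$$

Fix $K$ large. For large $n$ the last term is absorbed by the left side, so $|m_1|+m_2\le Ch^\beta$. Thus $D\le Ch^{1+\beta}$ and $\tau^2\le Ch^{2+\beta}$. $\square$

*Proof of Corollary 1.* We start with the upper bounds. Since $\mathbb E_\omega\|\hat\Phi_n-\Phi_\omega\|_n\le2T_n/\sqrt n$, the true candidate is retained except with probability at most $2T_nn^{\eta-1/2}$. The loss is bounded, so the exceptional event is negligible.

Suppose that the true candidate is retained and that $F\in\mathcal F_\beta$ with $\beta>0$. Let $\beta'$ be the largest grid point not exceeding $\beta$. The class selected in (6) is $\mathcal F_{\beta'}$ or an earlier one. So $F$ and $\hat F_n$ both belong to $\mathcal F_{\beta'}$, with a larger but fixed constant. Proposition 2 applies, and $\psi_n^{\beta'}\le C\psi_n^\beta$ because $\beta-\beta'\le1/\ell$. The classes $\mathcal F_0$ and $\mathcal A$ are handled in the same way.

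We turn to the lower bounds, with $\gamma>0$ and $s$ fixed. For a large constant $M$, put

$$k=\lceil M\ell\rceil,\qquad\nu=6(M\ell)^{1/s},\qquad\delta=\frac1{k\nu}\asymp\psi_n.$$

Let $\mathcal L_j(y)=\sum_{m=0}^j\binom jm(-y)^m/m!$ be the Laguerre polynomials. This formula gives, for real $y$,

$$|\mathcal L_j(y)|\le2^je^{|y|},\qquad|\mathcal L_j(y)|\le e^{2\sqrt{j|y|}},\qquad|\mathcal L_j(y)-1|\le e^{j|y|}-1. \tag{17}$$

Let $E$ be a standard exponential variable. The next lemma imitates a small random displacement of $E$ by a law which stays on $[0,\infty)$.

**Lemma 3.** *Let $\xi=\xi_n$ be independent of $(E,\varepsilon)$, with $\mathbb Ee^{2\nu|\xi|}$ bounded in $n$. Define*

$$c_j=-\mathbb E\int_0^\xi e^{\xi-x}\mathcal L_j(\nu x)\,dx,\qquad c_*=\max_{j<k}|c_j|,$$

$$f(v)=e^{-v}\,\mathbb Ee^\xi+\nu e^{-\nu v}\sum_{j<k}c_j\mathcal L_j(\nu v),\qquad v\ge0.$$

*Then $\int_0^\infty f=1$ and, for every integer $m\ge0$,*

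$$\Big|\frac{d^m}{dv^m}\big(f(v)-e^{-v}\big)\Big|\le2c_*\delta^{-1-m}e^{-v}. \tag{18}$$

*Suppose that $c_*\le\delta/8$, so that $f$ is a density, and let $V_f$ have this density. If $M$ is large enough in terms of $\gamma$ and $s$, the total variation distance between $n$-samples of $-V_f+\varepsilon$ and of $-E-\xi+\varepsilon$ tends to zero.*

*Proof of Lemma 3.* The $m$th derivative of $e^{-y}\mathcal L_j(y)$ is $(-1)^me^{-y}$ times the generalized Laguerre polynomial of degree $j$ and parameter $m$. For $y\ge0$, that polynomial is bounded in absolute value by $\binom{j+m}me^{y/2}\le(j+1)^me^{y/2}$; see [1, 22.14.13]. Since $\mathbb Ee^\xi-1=-c_0$, $\nu\ge2$ and $\delta\le1$, we obtain (18).

Let $p=it$ with $|t|\le\nu/6$, and put $z=p/(p+\nu)$, so that $|z|\le1/6$. The Laplace transform and the generating function of the Laguerre polynomials read

$$\int_0^\infty e^{-pv}\nu e^{-\nu v}\mathcal L_j(\nu v)\,dv=(1-z)z^j,\qquad(1-z)\sum_{j\ge0}\mathcal L_j(\nu x)z^j=e^{-px}.$$

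The first bound in (17) gives $|c_j|\le C2^j$ and justifies summation under the expectation. Hence

$$(1-z)\sum_{j\ge0}c_jz^j=-\mathbb E\int_0^\xi e^{\xi-(1+p)x}dx=\frac{\mathbb Ee^{-p\xi}-\mathbb Ee^\xi}{1+p}.$$

It follows that

$$\mathbb Ee^{-p(E+\xi)}-\int_0^\infty e^{-pv}f(v)\,dv=(1-z)\sum_{j\ge k}c_jz^j.$$

The right side vanishes at $p=0$, so $\int f=1$. It is bounded by $C3^{-k}\le Cn^{-M}$ for $|t|\le(M\ell)^{1/s}$.

By Fourier inversion, the densities of $-V_f+\varepsilon$ and $-E-\xi+\varepsilon$ differ everywhere by at most $C(n^{-M}+n^{-\gamma M/2})$. Both laws have bounded moments of order $s/2$, so they put mass $O(n^{-2})$ outside $[-n^{4/s},n^{4/s}]$. For large $M$, their total variation distance is thus $O(n^{-2})$, and that of the $n$-samples is $O(n^{-1})$. $\square$

If $c_*\le\delta/8$, then (18) gives $\frac34e^{-v}\le f(v)\le\frac54e^{-v}$. The laws of $V_f$ and $E$ then belong to $\mathcal F_0\subset\mathcal A$, since $L\ge4$.

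Suppose next that $\beta>0$ and $c_*\le\iota'\delta^{1+\beta}$, with $\iota'$ small. Let $m=\lceil\beta\rceil-1$. By (18), the derivatives of $f-e^{-v}$ up to order $m$ are bounded by $2\iota'$. The increment of the $m$th derivative between $v$ and $v'$ is at most

$$\min\big(4\iota'\delta^{\beta-m},\ 2\iota'\delta^{\beta-m-1}|v-v'|\big)\le4\iota'|v-v'|^{\beta-m}.$$

The law of $E$ satisfies (3) with constant $1$. By Taylor's formula, the law of $V_f$ therefore belongs to $\mathcal F_\beta$.

*Lower bound on $\mathcal F_\beta$, $\beta\ge0$.* Take the constant $\xi=D=\iota\delta^{1+\beta}$, with $\iota>0$ small. By (17), $c_*\le C\iota\delta^{1+\beta}$. Both $(\theta,V)=(0,V_f)$ and $(\theta,V)=(-D,E)$ belong to the model. By Lemma 3 and Le Cam's two-point argument, every estimator has risk at least $D/4$ under one of them.

*Lower bound on $\mathcal A$.* Let $D=\iota\delta(\log\delta)^2$, with $0<2\sqrt\iota<\alpha-1$. Let $\xi=-D$ with probability $(2D)^{\alpha-1}$, and $\xi=0$ otherwise. Then $\nu D\to0$, and the second bound in (17) gives

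$$c_*\le(2D)^{\alpha-1}D\,\delta^{-2\sqrt\iota}=o(\delta).$$

The variable $E+\xi+D$ is nonnegative. Its distribution function is at least $(2D)^{\alpha-1}v/2\ge v^\alpha/2$ for $v\le2D$, and at least $1-e^{-v/2}\ge v^\alpha/4$ for $2D\le v\le1$. It thus belongs to $\mathcal A$. We conclude by comparing $(\theta,V)=(0,V_f)$ with $(D,E+\xi+D)$. $\square$

*Proof of Corollary 2.* The upper bound follows from Proposition 2(b), exactly as for Corollary 1.

For the lower bound, let $s=2$ and $\gamma=1$. Apply Lemma 3 with $\xi=\tau Z$ and $\tau^2=\iota\delta^{2+\beta}$. For $j<k$ and $x$ between $0$ and $\xi$, the third bound in (17) gives

$$|e^{\xi-x}\mathcal L_j(\nu x)-1|\le e^{2|\xi|/\delta}-1.$$

Since $\mathbb E\xi=0$ and $\tau\le\delta$, we get

$$c_*\le\mathbb E\big[|\xi|(e^{2|\xi|/\delta}-1)\big]\le C\tau^2/\delta=C\iota\delta^{1+\beta}.$$

For small $\iota$, the law of $V_f$ is therefore in $\mathcal F_\beta$. The variable $\varepsilon-\xi$ is Gaussian with scale parameter $1+\tau^2/2$. With $\theta=0$, Lemma 3 shows that $(\gamma,V)=(1,V_f)$ and $(1+\tau^2/2,E)$ are asymptotically indistinguishable. Their scales differ by $\tau^2/2\asymp\psi_n^{2+\beta}$. $\square$

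*Proof of Corollary 3.* Let $r_n=n^{-1/(2\mu+d)}$. The number of observations used is binomial, with mean at least $nr_n^d/L$. Conditioning on the covariates and using (**H**), we obtain

$$\mathbb E\|\hat\Phi_n-\Phi_{\omega(w_0)}\|_n\le CT_n(nr_n^d)^{-1/2}+CT_n^4r_n^\mu\le CT_n^4n^{-2\eta}.$$

So $\omega(w_0)$ is retained except with probability $O(T_n^4n^{-\eta})$. Proposition 2 is deterministic, and the upper bounds follow as before. For the lower bounds, take $\omega(w)$ constant in $w$ and keep the law of $W$ fixed. $\square$

## References

[1] Abramowitz, M. and Stegun, I. A. (1964). *Handbook of Mathematical Functions.* National Bureau of Standards, Washington.

[2] Aigner, D., Lovell, C. A. K., and Schmidt, P. (1977). Formulation and estimation of stochastic frontier production function models. *J. Econometrics* **6**, 21–37.

[3] Brunel, V.-E., Klusowski, J. M., and Yang, D. (2021). Estimation of convex supports from noisy measurements. *Bernoulli* **27**, 772–793. We refer to Section 2 of arXiv:1804.09879.

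[4] Butucea, C., Matias, C., and Pouet, C. (2008). Adaptivity in convolution models with partially known noise distribution. *Electron. J. Stat.* **2**, 897–915.

[5] Carpentier, A., Delattre, S., Roquain, E., and Verzelen, N. (2021). Estimating minimum effect with outlier selection. *Ann. Statist.* **49**, 272–294.

[6] Goldenshluger, A. and Tsybakov, A. (2004). Estimating the endpoint of a distribution in the presence of additive observation errors. *Statist. Probab. Lett.* **68**, 39–49.

[7] Hall, P. and Simar, L. (2002). Estimating a changepoint, boundary, or frontier in the presence of observation error. *J. Amer. Statist. Assoc.* **97**, 523–534.

[8] Kaiser, J. F. and Schafer, R. W. (1980). On the use of the $I_0$-sinh window for spectrum analysis. *IEEE Trans. Acoust. Speech Signal Process.* **28**, 105–107.

[9] Kneip, A., Simar, L., and Van Keilegom, I. (2015). Frontier estimation in the presence of measurement error with unknown variance. *J. Econometrics* **184**, 379–393.

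[10] Leng, X., Peng, L., Wang, X., and Zhou, C. (2019). Endpoint estimation for observations with normal measurement errors. *Extremes* **22**, 71–96.

[11] Schwarz, M. and Van Bellegem, S. (2010). Consistent density deconvolution under partially known error distribution. *Statist. Probab. Lett.* **80**, 236–241.
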